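\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bP}{\overline{\mathcal{P}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
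\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\begin{document}

\title[Period and Index for Clifford Algebras]{The Period and Index of the Universal Representation of a Clifford Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a binary form of degree $d\geq 4$ over an arbitrary field, and suppose that the plane curve $C$ with equation $w^d=f(u,v)$ is geometrically integral. The irreducible $rd$-dimensional representations of the Clifford algebra $C_f$ have a fine moduli space, which is open in a moduli space of stable sheaves of rank $r$ on $C$. The universal representation takes values in an Azumaya algebra $\cA$. We solve the period-index problem for $\cA$, which was posed by Coskun. The index is $r$ times the index of $C$, except that it can be half of this when $r$ is odd and $d$ is even. For all $d$ and $r$ we determine exactly which pairs (period, index) occur. In particular the index always divides the square of the period, and the exponent $2$ is optimal.
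\end{abstract}
\maketitle

\section{Introduction}
Let $f(u,v)$ be a binary form of degree $d\geq4$ over a field $k$. Its \emph{Clifford algebra} $C_f$ has two generators $x_1,x_2$, subject to the relations obtained by comparing coefficients in $(ux_1+vx_2)^d=f(u,v)$. We assume only that $f$ is not a proper power over $\kb$. Equivalently, the plane curve $C$ with equation $w^d=f(u,v)$ is geometrically integral. Its arithmetic genus is $g=(d-1)(d-2)/2$.

The representations of $C_f$ were first studied for $f$ without repeated roots. Their dimensions are multiples of $d$, by Haile and Tesser \cite{HT}. Van den Bergh \cite{VdB} matched those of dimension $rd$ with the vector bundles $E$ on $C$ of rank $r$ for which $E(-1)$ has no cohomology, and Kulkarni \cite{Ku} described the moduli space for $r=1$. The main theorem of Coskun \cite{Co} treats $r\geq2$, over a perfect infinite field of characteristic not dividing $d$. It states that the functor $\mathcal{R}ep_{rd}(C_f,-)$ of irreducible representations is represented by an open subset $U$ of the moduli space of stable bundles of rank $r$ and degree $r(d+g-1)$. The universal representation is a homomorphism $\psi:C_f\to H^0(U,\cA)$, where $\cA$ is an Azumaya algebra of degree $rd$. Krashen and Lieblich \cite{KL} then extended the dictionary between representations and sheaves to finite morphisms over a general base, and connected it with the period-index problem for curves of genus $1$. See \cite{MM} for a recent version in families of hypersurfaces.

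Coskun asks in \cite[\S1]{Co} for the period and the index of $\cA$, and for the least power of the period that is divisible by the index. If $k$ is algebraically closed and $C$ is smooth, both numbers equal $r$; see \cite{DN,BBGN,Ho}, and \cite[\S7]{DL} for fixed determinant. In rank one, Ma \cite{Ma1,Ma2} obtained the period and index of the analogous Brauer classes for the generic curve of genus $g$ and for certain totally degenerate curves. In all of these cases the period equals the index.

In this article we answer Coskun's question over every field. When $C$ is singular, $U$ parametrizes stable torsion-free sheaves. Let $U^\circ\subset U$ be the open subset of vector bundles, so that $U^\circ=U$ if $C$ is smooth. We write $\per(\cA)$ and $\ind(\cA)$ for the period and index at the generic point of $U^\circ$. The \emph{index} $\ind(C)$ of the curve is the greatest common divisor of the degrees of all its closed points. If $C$ is smooth, its \emph{period} $\per(C)$ is the least $m>0$ with $\Pic^m_C(k)\neq\emptyset$. Finally, $\alpha_m\in\Br(\Pic^m_C)$ is the obstruction to the existence of a Poincar\'e bundle.

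\begin{thm}\label{main}\textbf{(Main Theorem)}
Let $k$ be any field, let $f$ be as above, and let $r\geq1$.
\begin{enumerate}
\item The scheme $U$, with the pair $(\psi,\cA)$, represents $\mathcal{R}ep_{rd}(C_f,-)$. The open subset $U^\circ$ is nonempty, smooth and geometrically irreducible.
\item If $r$ is even or $d$ is odd, then $\ind(\cA)=r\ind(C)$. Otherwise $\ind(\cA)=r\ind(C_K)$, where $K$ is the function field of $\Pic^{g-1}_C$. This number is $r\ind(C)$ or $r\ind(C)/2$, and both cases occur.
\item We have $\per(\cA)=r\per(\alpha_{r(g-1)})$. If $C$ is smooth, this equals $r\per(C)$ when $d$ is odd, and it is $\frac12$, $1$ or $2$ times $r\per(C)$ when $d$ is even.
\item Write $\per(\cA)=ra$ and $\ind(\cA)=rb$. Then
\begin{equation}\label{pairs}
\begin{aligned}
 &a\mid b\mid\gcd(d,a^2) &&\text{if $r$ is odd,}\\
 &a\mid b\mid\gcd\bigl(d,a(a+g-1)\bigr)\ \text{ and }\ a\mid g-1 &&\text{if $r$ is even.}
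\end{aligned}
\end{equation}
Conversely, given $d$ and $r$, every pair of positive integers $(a,b)$ satisfying \eqref{pairs} occurs, with $C$ smooth, in every characteristic not dividing $d$.
\end{enumerate}
In particular, $\ind(\cA)$ divides $\per(\cA)^2$.
\end{thm}

The exponent $2$ is needed at every prime $p$: take $r=1$, $d=p^2$ and $(a,b)=(p,p^2)$. For an explicit example in higher rank, take $k=\mathbb{R}$, $f=-(u^6+v^6)$ and $r=2$. Here $\ind(C)=2$ and $g-1=9$, so the period is $2$ and the index is $4$. For the generic form of degree $d$, the generic fiber of $\cA$ is a division algebra, whose period is $rd/2$ if $r$ and $d$ are both even and $rd$ otherwise (Corollary \ref{generic}).

Part (1) is Coskun's theorem with fewer hypotheses. It is formal from the point of view of \cite{KL}, and we include a short proof in Section \ref{s:con} for completeness. The new results are parts (2)--(4). In Section \ref{s:one} we treat rank one in the Grothendieck ring of the compactified Jacobian. There the class of a point is a symmetric power of the cohomology of the universal sheaf, and Adams operations convert this identity into divisibility statements. The use of Euler characteristics to control indices is in the spirit of \cite{ELW}. In Section \ref{s:high} we reduce rank $r$ to rank one. For the index we use a generic cover of $C$ of degree $r$, an idea taken from the theory of spectral curves \cite{BNR}, and for the period we use elementary modifications. Section \ref{s:sharp} constructs the examples.

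We do not treat proper powers $f$, for which $C$ is geometrically reducible or nonreduced. For an individual form of even degree, we do not give a criterion for the factors of $2$ in (2) and (3) beyond the formulas stated there.

\subsection*{Conventions and notation}
\begin{itemize}
\item A \emph{curve} is a geometrically integral projective scheme of dimension $1$ over a field. Its genus is the arithmetic genus.
\item $k^s\subset\kb$ are a separable and an algebraic closure of $k$.
\item $q:C\to\PP^1$ is the projection $[u:v:w]\mapsto[u:v]$, and $\pi$ is the projection of a product onto its last factor.
\item We often use that $\ind(C)\mid d\mid 2g-2$. The second divisibility holds because $2g-2=d(d-3)$.
\end{itemize}

\section{Preliminaries}
\subsection{Azumaya algebras and weights}
We use the language of weights, or twisted sheaves, as in \cite{Ho,Li}. Our stacks parametrize sheaves, so every automorphism group contains a central copy of $\Gm$, the \emph{scalars}. A coherent sheaf on such a stack has \emph{weight} $\nu$ if each scalar $\lambda$ acts on it as $\lambda^\nu$. Every coherent sheaf is the direct sum of its parts of the various weights. On a product of two such stacks there are two weights. On a $\Gm$-gerbe, the sheaves of weight $0$ are those coming from the base.

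Let $\cX$ be such a stack, smooth and irreducible. We define $\per(\cX)$ to be the least positive weight of a line bundle on $\cX$, and $\ind(\cX)$ to be the greatest common divisor of the ranks of the coherent sheaves of weight $1$.

\begin{lem}\label{weights}
Let $\cY\to\cX$ be a morphism of smooth irreducible stacks that is the identity on scalars. We allow $\cY$ to be defined over an extension of $k$.
\begin{enumerate}
\item We have $\per(\cY)\mid\per(\cX)$ and $\ind(\cY)\mid\ind(\cX)$, with equality for an open immersion.
\item If $\cX$ is a $\Gm$-gerbe over a smooth variety, then $\per(\cX)$ and $\ind(\cX)$ are the period and index of its class at the generic point.
\end{enumerate}
\end{lem}
\begin{proof}
Line bundles pull back. A coherent sheaf $F$ of weight $1$ on $\cX$ is a perfect complex. The cohomology sheaves of its derived pullback have weight $1$, and the alternating sum of their ranks is $\rk F$. This proves the divisibilities.

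Our stacks are countable increasing unions of open substacks of finite type. Hence a coherent sheaf on such an open substack extends to a coherent sheaf of the same weight on the whole stack \cite[15.5]{LMB}. In rank one, the double dual of the extension is a line bundle. This proves (1).

On a gerbe of class $\alpha$ over a field, the ranks of the sheaves of weight $\nu$ are the multiples of the index of $\nu\alpha$, by Wedderburn's theorem. Sheaves on the generic fiber of $\cX$ spread out to an open substack, so (2) follows.
\end{proof}

\subsection{Moduli of vector bundles over curves}\label{s:bun}
On a curve $X$, the stack of vector bundles of given rank $r$ and given degree is smooth, because $H^2$ vanishes. It is geometrically irreducible, because any two such bundles over $\kb$ are extensions of line bundles by $\OO(-n)^{r-1}$ for the same large $n$. We write $\cP^m=\cP^m_X$ for the stack of line bundles of degree $m$. It is a $\Gm$-gerbe over $\Pic^m_X$ with class $\alpha_m$. We write $\cB_r$ for the stack of vector bundles on $C$ of rank $r$ with $\chi=0$, that is, of degree $r(g-1)$. Twisting by powers of $\OO_C(d-3)$ identifies $\cP_C^{r(g-1)}$ with $\cP_C^0$ for even $r$, and with $\cP_C^{g-1}$ for odd $r$.

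On these stacks, the complex $R\Gamma(E)$ has weight $1$ and rank $\chi(E)$, so the line bundle $\det R\Gamma(E)$ has weight $\chi(E)$. A closed point $z$ of the curve gives a vector bundle $H^0(E|_z)$ of weight $1$ and rank $r\deg z$. Therefore
\begin{equation}\label{upper}
 \ind(\cP^m_X)\mid\gcd\bigl(\ind(X),\,m+1-g(X)\bigr),\qquad \ind(\cB_r)\mid r\ind(C).
\end{equation}

Suppose now that $X$ is smooth. The Deligne pairing $\langle L,L'\rangle$ is a line bundle on $\cP^m\times\cP^n$ of weights $(n,m)$. It is bimultiplicative, and $\langle\OO(o),L'\rangle=L'|_o$ for a rational point $o$. By the autoduality of the Jacobian, $N\mapsto\langle N,-\rangle$ identifies $\Pic^0(X_{k^s})$ with the group of algebraically trivial line bundles on $(\Pic^m_X)_{k^s}$.

We also recall a consequence of the Hochschild--Serre spectral sequence. A Galois invariant isomorphism class of line bundles on $X_{k^s}$ or on $\cP^m_{k^s}$ descends to $k$ if and only if an obstruction in $\Br(k)$ vanishes. The obstruction is additive and is unchanged by pullback. For a class $N$ on $X_{k^s}$ it is killed by $\chi(N)$, as one sees by taking the determinant of cohomology.

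\subsection{Operations in $K$-theory}
Let $\cX$ be the quotient stack of a quasiprojective scheme by a linearized action of a general linear group. We write $K^0(\cX)$ and $G_0(\cX)$ for the Grothendieck groups of vector bundles and of coherent sheaves. We use the localization sequence for $G_0$, and the projective bundle formula
\[
 K^0(\PP^N\times\cX)=K^0(\cX)[\ep]/(\ep^{N+1}),\qquad \ep=1-[\OO(-1)];
\]
see \cite{Th}. The ring $K^0(\cX)$ is a $\lambda$-ring. Its symmetric power operations $s^n$ satisfy $s^n[V]=[\Sym^nV]$, and $s_T(x)=\sum_n s^n(x)T^n$ takes sums to products. Its Adams operations $\Psi^i$ are ring endomorphisms that raise line bundles to the $i$th power. They are related by Newton's identity
\begin{equation}\label{newton}
 n\,s^n(x)=\sum_{i=1}^n\Psi^i(x)\,s^{n-i}(x),\qquad\text{that is,}\qquad T\frac{d}{dT}\log s_T(x)=\sum_{i\geq1}\Psi^i(x)T^i.
\end{equation}

\section{Construction of the Universal Representation}\label{s:con}
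For a $k$-scheme $S$, an element of $\mathcal{R}ep_n(C_f,S)$ is an Azumaya algebra of degree $n$ on $S$, together with a $k$-algebra homomorphism from $C_f$ to its global sections whose image generates it locally. Such pairs are taken up to isomorphism. They have no nontrivial automorphisms, so $\mathcal{R}ep_n(C_f,-)$ is an \'etale sheaf. The following lemma is Van den Bergh's correspondence \cite{VdB,KL}.

\begin{lem}\label{dictionary}
The functor $E\mapsto W=\pi_*E$ is an exact equivalence from the $S$-flat finitely presented sheaves $E$ on $C\times S$ such that no fiber $E_s(-1)$ has cohomology, to the vector bundles $W$ on $S$ with an action of $C_f$. Over an algebraically closed field, $E$ is torsion-free, $\dim W=d\rk E$, and $W$ is simple if and only if $E$ is stable.
\end{lem}
\begin{proof}
Pushing forward by $q$, a sheaf on $C\times S$ is the same as a sheaf $G$ on $\PP^1\times S$ with a map $\theta:G\to G(1)$ such that $\theta^d=f$. The condition on $E$ says that $G$ is flat over $S$ and that its fibers are trivial bundles. By cohomology and base change this means $G=\OO_{\PP^1}\boxtimes W$. Then $\theta=ux_1+vx_2$ for two endomorphisms $x_1,x_2$ of $W$, and $\theta^d=f$ expresses the relations of $C_f$.

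Over a field, $E$ is torsion-free and $\dim W=d\rk E$ because $q_*E=\OO\otimes W$. A subsheaf $E'\subset E$ has $\chi(E'(-1))=-h^1(E'(-1))\leq0$. Equality holds exactly when $E'$ comes from a submodule of $W$. This proves the last assertion.
\end{proof}

Let $\cU$ be the stack of stable torsion-free sheaves $E$ on $C$ of rank $r$ with $\chi(E)=rd$ and $H^0(E(-1))=0$. The only automorphisms of these sheaves are scalars, so $\cU$ is a $\Gm$-gerbe over its coarse moduli space $U$. The bundle $W=\pi_*E$ on $\cU$ has weight $1$. Hence $\mathcal{E}nd(W)$ descends to an Azumaya algebra $\cA$ on $U$ whose class is that of the gerbe, and the action of $C_f$ descends to $\psi:C_f\to H^0(U,\cA)$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The scheme $U$ represents the \'etale sheafification of the presheaf of isomorphism classes of objects of $\cU$. By Lemma \ref{dictionary}, Burnside's theorem and Nakayama's lemma, these objects are the modules $W$ of rank $rd$ such that $C_f$ generates $\mathcal{E}nd(W)$. Consider the map $W\mapsto\mathcal{E}nd(W)$ from this presheaf to $\mathcal{R}ep_{rd}(C_f,-)$. It is locally surjective because Azumaya algebras split \'etale locally, and locally injective by the Skolem--Noether theorem. So it induces an isomorphism $U\to\mathcal{R}ep_{rd}(C_f,-)$.

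The part of $\cU$ lying over $U^\circ$ is an open substack of $\cB_r$, via $E\mapsto E(-1)$. It remains to show that it is nonempty, and for this we may assume $k=\kb$. Start with a line bundle with $H^1=0$, and subtract general smooth points one at a time until $H^0=0$. This produces a line bundle without cohomology. Since the condition is open, there are pairwise nonisomorphic line bundles $L_1,\dots,L_r$ such that no $L_i(-1)$ has cohomology. Each $\Ext^1(L_i,L_j)$ has dimension at least $g-1>0$. By smoothness, $\bigoplus L_i$ has a deformation over $k[[t]]$ whose first order class has a nonzero component in every $\Ext^1(L_i,L_j)$. Let $W$ be the corresponding module and $W_0$ its closed fiber.

The scheme of nonzero proper submodules of $W$ is projective over $k[[t]]$. The points of its closed fiber are the submodules $W'\subset W_0$ given by partial sums of the $L_i$, and their tangent spaces $\Hom_{C_f}(W',W_0/W')$ vanish. So this scheme is a finite disjoint union of closed subschemes of $\Spec k[[t]]$. By our choice of the first order class, no $W'$ lifts modulo $t^2$. Hence the generic fiber of the scheme is empty, and the generic fiber of $W$ is absolutely simple.
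\end{proof}

By Lemma \ref{weights} we now have
\begin{equation}\label{reduce}
 \per(\cA)=\per(\cB_r),\qquad\ind(\cA)=\ind(\cB_r).
\end{equation}

\section{The Rank One Case}\label{s:one}
In this section $X\subset\PP^N$ is any curve over $k$. We denote its degree by $e$, its genus by $g$ and its index by $I$. The group $G_0(X)$ is generated by $\OO_X$ and the closed points. In particular $I$ divides $e=\chi(\OO_X(1))-\chi(\OO_X)$.

Let $\bP$ be the stack of torsion-free sheaves of rank one on $X$ with $\chi=1-g$. It contains $\cP^0$ as an open substack, and it is a $\Gm$-gerbe over a projective scheme $\overline{P}$ \cite{AK}. Put $R=K^0(\bP)$. This ring is graded by weight. The universal sheaf $\cF$ is flat over $\bP$, so it has a finite locally free resolution on $\PP^N\times\bP$. We set
\[
 y=[\cF]=\sum_{j=0}^Ny_j\ep^j\in K^0(\PP^N\times\bP),\qquad x=[R\pi_*\cF]=\sum_{j=0}^Ny_j\in R.
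\]
These classes have weight $1$. Let $\mathfrak{b}$ be the kernel of the restriction map
\[
 K^0(\PP^N\times\bP)\to K^0((\PP^N\setminus X)\times\bP).
\]
It is an ideal, and it contains $s^i(y)$ and $\Psi^i(y)$ for all $i\geq1$.

We fix the following data. Let $\xi\in\Pic^m_X(k)$, let $\cG\to\Spec k$ be the fiber of $\cP^m$ over $\xi$, and let $L_\xi$ be the universal line bundle on $X\times\cG$. Let $F$ be a coherent sheaf on $\cP^0\times\cG$ of weights $(-\nu,1)$ and rank $\rho$. We extend it to a coherent sheaf on $\bP\times\cG$ with the same weights. If $V$ is a vector bundle of weight $\nu$ on $\bP$, then $V\otimes F$ descends to $\overline{P}\times\cG$, and we put
\[
 \tau(V)=\chi(\overline{P}_{\kb},V\otimes F).
\]
For bundles of any other weight we put $\tau(V)=0$. This defines an additive map $\tau:R\to\ZZ$, which factors through $K^0(\bP_{\kb})$. For an integer $J$, consider the ideal
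\[
 \mathfrak{a}(J)=\{z\in R:\ \tau(cz)\in J\ZZ\text{ for all }c\in R\}.
\]

\begin{lem}\label{point}
For all sufficiently large $n\equiv\nu\pmod e$, there is $c\in R$ such that $\tau(c\,s^n(x))=\rho$.
\end{lem}
\begin{proof}
Over $\kb$ the gerbe $\bP$ has a section, and we pull everything back to $\overline{P}_{\kb}$. The following is a $K$-theoretic form of the usual determinantal computation on a Jacobian. Choose a complex of vector bundles $V_0\to V_1$ that computes $R\pi_*\cF$ after any base change. Then $x=[V_0]-[V_1]$ and $\rk V_1=\rk V_0+g-1$. Let $Y$ be the bundle of lines in $V_0$. The zero scheme of $\OO_Y(-1)\to V_0\to V_1$ parametrizes sheaves together with a line of sections.

A nonzero map from $\OO_X$ to a torsion-free sheaf of rank one with $\chi=1-g$ is injective, hence an isomorphism. The same then holds in families for fiberwise nonzero maps. So the zero scheme is a single reduced point. It lies over the point $0=[\OO_X]$, near which $\overline{P}$ is smooth of dimension $g$. Thus $Y$ is smooth of dimension $\rk V_1$ there, and the Koszul complex of our section resolves the structure sheaf of the point. Twisting by $\OO_Y(n)$ with $n\geq\rk V_1$ and pushing forward, we get
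\[
 [\OO_0]=\sum_j(-1)^j\bigl[\textstyle\bigwedge^jV_1^\vee\otimes\Sym^{n-j}(V_0^\vee)\bigr]=s^n(x^\vee).
\]
Dualizing gives $s^n(x)=(-1)^g[\OO_0]$. Moreover $\chi(\OO_0\otimes^LF)=\rho$, since $0$ is a smooth point.

The line bundle $\delta=\det R\pi_*\cF(1)\otimes(\det R\pi_*\cF)^{-1}$ on $\bP$ has weight $e$. So we can take $c=(-1)^g\delta^{(\nu-n)/e}$.
\end{proof}

\begin{lem}\label{support}
If $\sum b_j\ep^j\in\mathfrak{b}$, then in $K^0(\PP^N_{\kb})$ we have
\[
 \sum_j\tau(b_j)\ep^j\in\ZZ\,[L_\xi]+\ZZ\,I\ep^N.
\]
\end{lem}
\begin{proof}
Multiply the given class by $[F]$, take the part of weight $0$ along $\bP$, and push forward along the projective scheme $\overline{P}$. The result is a class of weight $1$ in $G_0(\PP^N\times\cG)$, whose image over $\kb$ is $\sum\tau(b_j)\ep^j$. All three operations commute with restriction to $\PP^N\setminus X$, so the class vanishes there. By the localization sequence it comes from a class of weight $1$ on $X\times\cG$. Every sheaf of weight $1$ on $X\times\cG$ is the tensor product of $L_\xi$ with a sheaf on $X$. Since $G_0(X)$ is generated by $\OO_X$ and the closed points, the lemma follows.
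\end{proof}

\begin{thm}\label{indexone}
If $\Pic^m_X(k)\neq\emptyset$, then $\ind(\cP^m_X)=\gcd(\ind(X),\,m+1-g)$.
\end{thm}
\begin{proof}
Put $J=\gcd(I,m+1-g)$. By \eqref{upper}, we must show that $J$ divides the rank $\rho$ of every coherent sheaf of weight $1$ on $\cP^m$. Choose $\xi\in\Pic^m_X(k)$, and let $F$ be the pullback of such a sheaf under the smooth map $\cP^0\times\cG\to\cP^m$ given by $M\mapsto M^{-1}\otimes L_\xi$. We are in the above situation with $\nu=1$.

The class $[L_\xi]=e\,\ep^{N-1}+(m+1-g-e)\ep^N$ is divisible by $J$. As $\mathfrak{b}$ is an ideal, Lemma \ref{support} shows that every coefficient of every element of $\mathfrak{b}$ lies in $\mathfrak{a}(J)$.

Fix a prime $p\mid J$ and let $\mathfrak{a}=\mathfrak{a}(J)\otimes\ZZ_{(p)}$. We have
\[
 \Psi^i(y)=\sum_j\Psi^i(y_j)\Psi^i(\ep)^j\in\mathfrak{b},\qquad\Psi^i(\ep)^j\equiv i^j\ep^j\pmod{\ep^{j+1}}.
\]
If $p\nmid i$, induction on $j$ gives $\Psi^i(y_j)\in\mathfrak{a}$, and hence $\Psi^i(x)\in\mathfrak{a}$. It follows by induction on $n$ that $s^n(x)\in\mathfrak{a}$ whenever $p\nmid n$. Indeed, in each term of the sum in \eqref{newton}, one of $i$ and $n-i$ is prime to $p$.

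Now take $n\equiv1\pmod e$ large. Then $p\nmid n$, and Lemma \ref{point} gives $\rho\in J\ZZ_{(p)}$. As this holds for every $p\mid J$, we are done.
\end{proof}

The next theorem is the source of the exponent $2$. It is a counterpart, for the Brauer class and for possibly singular plane curves, of Lichtenbaum's bound $\ind(X)\mid2\per(X)^2$ for smooth curves \cite{Lic}.

\begin{thm}\label{square}
Suppose that $X$ is a plane curve and that $\cP^0_X$ carries a line bundle $\Lambda$ of weight $\nu>0$. Then $\ind(X)$ divides $\lcm(2,\nu^2)$.
\end{thm}
\begin{proof}
Take $N=2$ and $\xi=[\OO_X]$, so that $\cG=B\Gm$. Let $F$ be the exterior product of $\Lambda^{-1}$ with the character of weight $1$. Thus $\rho=1$. Put $\mathfrak{a}=\mathfrak{a}(I)$ and
\[
 \kappa_i=\lcm(2,i),\qquad\mu_i=i\kappa_i=\lcm(2,i^2).
\]
Note that $\gcd(\mu_i,\mu_j)=\mu_{\gcd(i,j)}$.

\emph{Step 1: $\kappa_i\Psi^i(x)\in\mathfrak{a}$ for all $i\geq1$.} Fix $i$ and $c\in R$. The values of $\tau$ can be computed in $K^0(\bP_{\kb})\otimes\mathbb{Q}$. Over $\kb$, restrict $y$ to a line meeting $X$ transversally in $e$ smooth points. We find $y_0=0$ and $y_1=\ell_1+\dots+\ell_e$, where the line bundles $\ell_j$ are the fibers of $\cF$ at these points. The $\ell_j$ belong to one family, parametrized by the connected smooth locus of $X_{\kb}$. Therefore the integer $t=\tau(c\,\ell_{j_1}\cdots\ell_{j_i})$ does not depend on $j_1,\dots,j_i$.

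Since $\Psi^j(\ep)=j\ep-\binom j2\ep^2$, formula \eqref{newton} gives
\[
 \log s_T(y)=\sum_{j\geq1}\Bigl(\Psi^j(y_1)\,\ep+\bigl(j\Psi^j(y_2)-\tfrac{j-1}2\Psi^j(y_1)\bigr)\ep^2\Bigr)T^j.
\]
Exponentiating, we get $s^i(y)=b_1\ep+b_2\ep^2$ with
\[
 b_1=\Psi^i(y_1),\qquad b_2=i\Psi^i(y_2)-\frac{i-1}2\Psi^i(y_1)+\frac12\sum_{j=1}^{i-1}\Psi^j(y_1)\Psi^{i-j}(y_1).
\]
Hence
\[
 \tau(cb_1)=et,\qquad\tau(cb_2)=i\,\tau(c\Psi^i(y_2))+(i-1)\binom e2t.
\]
Apply Lemma \ref{support} to $c\,s^i(y)\in\mathfrak{b}$. As $[\OO_X]=e\ep-\binom e2\ep^2$, it says that $\tau(cb_2)+\binom e2t\equiv0\pmod I$. Also $\tau(c\Psi^i(x))=et+\tau(c\Psi^i(y_2))$ and $I\mid e$. Therefore
\[
 i\Bigl(\tau(c\Psi^i(x))+\binom e2t\Bigr)\equiv0\pmod I.
\]
Since $\kappa_i$ is an even multiple of $i$ and $I$ divides $2\binom e2$, Step 1 follows.

\emph{Step 2: $\mu_ns^n(x)\in\mathfrak{a}$ for all $n\geq1$.} Define $z_i\in R$ by
\[
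 s_T(x)=\prod_{i\geq1}(1-z_iT^i)^{-1}.
\]
By \eqref{newton} we have $\Psi^n(x)=\sum_{i\mid n}iz_i^{n/i}$, and so
\[
 \mu_nz_n=\kappa_n\Psi^n(x)-\sum_{i\mid n,\ i<n}i\kappa_nz_i^{n/i}.
\]
If $i\mid n$, then $\mu_i$ divides $i\kappa_n$. By Step 1 and induction, $\mu_nz_n\in\mathfrak{a}$ for all $n$. Now $s^n(x)$ is a sum of monomials $z_{i_1}\cdots z_{i_l}$ with $i_1+\dots+i_l=n$. In $R/\mathfrak{a}$ such a monomial is killed by each of $\mu_{i_1},\dots,\mu_{i_l}$. So it is killed by $\mu_{\gcd(i_1,\dots,i_l)}$, which divides $\mu_n$.

\emph{Step 3.} By Step 2 and Lemma \ref{point}, $I$ divides $\mu_n$ for all large $n\equiv\nu\pmod e$. Take $n=\nu(1+je)$ for two consecutive large values of $j$. These two integers have greatest common divisor $\nu$, so $I$ divides $\mu_\nu$.
\end{proof}

\section{The Period-Index Problem}\label{s:high}
We return to the curve $C$ and to arbitrary rank $r$. We begin with the index.

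\begin{prop}\label{cover}
If $\Pic_C^{r(g-1)}(k)\neq\emptyset$, then $\ind(\cB_r)=r\ind(C)$.
\end{prop}
\begin{proof}
Let $V=\OO_C(1)\oplus\OO_C(d-2)$, which has degree $d(d-1)=2(g-1+d)$. Let $S\to C$ be the $\PP^1$-bundle of rank one quotients of $V$. The line bundle $\OO_S(1)$ is very ample. Let $k'$ be the function field of the linear system $|\OO_S(r)|$, and let $D\subset S_{k'}$ be its generic member. By Bertini's theorem \cite[6.3]{Jo}, $D$ is geometrically integral. It contains no geometric fiber of $S\to C$, because containing a given fiber is a condition of codimension at least $2$. So the projection $h:D\to C_{k'}$ is finite and flat of degree $r$.

We claim that $r\ind(C)$ divides $\ind(D)$. The universal divisor $\mathcal{D}\subset S\times|\OO_S(r)|$ is a projective bundle over $S$. By \cite[Theorem 3.3]{Fu}, its group of Weil divisor classes is generated by the pullbacks of $1$-cycles on $S$ and by the hyperplane class of $|\OO_S(r)|$. The latter is trivial on $D$. A closed point of $D$ is the generic point of a Weil divisor on $\mathcal{D}$, so its degree is the degree of $\OO_S(r)$ on some $1$-cycle of $S$. By the same theorem, the $1$-cycles of $S$ modulo rational equivalence are generated by the fibers over closed points $z\in C$ and by $c_1(\OO_S(1))\cap[S]$. On these, $\OO_S(r)$ has degree $r\deg z$ and $rd(d-1)$. This proves the claim.

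For $r\geq2$, pushing forward $0\to\OO_S(-r)\to\OO_S\to\OO_D\to0$ shows that $h_*\OO_D$ is an extension of $(\Sym^{r-2}V\otimes\det V)^\vee$ by $\OO_C$. So for all $r\geq1$,
\[
 \chi(\OO_D)=r(1-g)-\binom r2\deg V=-r\bigl(r(g-1)+(r-1)d\bigr).
\]
Take a $k$-point of $\Pic_C^{r(g-1)}$, twist it by $\OO_C(r-1)$, and pull it back by $h$. We obtain a $k'$-point of $\Pic_D$ with $\chi=0$. By Theorem \ref{indexone}, the stack of line bundles on $D$ with $\chi=0$ has index $\ind(D)$. This stack maps to $\cB_r$ by $h_*$. Lemma \ref{weights} now gives
\[
 r\ind(C)\mid\ind(D)\mid\ind(\cB_r),
\]
and \eqref{upper} gives the opposite divisibility.
\end{proof}

If $r$ is even or $d$ is odd, the line bundle $\OO_C(r(d-3)/2)$ has degree $r(g-1)$. In that case $\ind(\cA)=r\ind(C)$, by \eqref{reduce} and Proposition \ref{cover}. In general we have the following.

\begin{thm}\label{index}
Let $K$ be the function field of $\Pic_C^{r(g-1)}$. Then $\ind(\cA)=r\ind(C_K)$, and this is either $r\ind(C)$ or $r\ind(C)/2$.
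\end{thm}
\begin{proof}
The determinant $\cB_r\to\Pic_C^{r(g-1)}$ is surjective and $\cB_r$ is irreducible, so $K$ is a subfield of $k(U^\circ)$. Hence the generic fiber of the gerbe over $U^\circ$ maps to $(\cB_r)_K$. Lemma \ref{weights} gives
\[
 \ind(\cA)\mid\ind((\cB_r)_K)\mid\ind(\cB_r)=\ind(\cA).
\]
The middle term is $r\ind(C_K)$ by Proposition \ref{cover}.

Let $k'/k$ be a finite extension with $\Pic_C^{g-1}(k')\neq\emptyset$. Then $r\ind(C_{k'})$ divides $\ind(\cA)$, and $\ind(C)$ divides $[k':k]\ind(C_{k'})$. So the integer $r\ind(C)/\ind(\cA)$ divides $[k':k]$. It suffices to find, for each prime $p$, such an extension whose degree has $p$-part dividing $2$.

If $k$ is finite we take $k'=k$, by Lang's theorem. Otherwise some line over $k$ meets $C$ transversally in $d$ smooth points. Let $H$ be a Sylow $p$-subgroup of the Galois group permuting them. Its smallest orbit has size $p^c$ dividing $d$. If $p$ is odd or $c=0$, then $p^c\mid g-1$, and a multiple of this orbit is a Cartier divisor of degree $g-1$ over the fixed field of $H$. If $p=2$ and $c>0$, a subgroup of index $2$ in $H$ has an orbit of size $2^{c-1}$. This divides $g-1$, and we use the fixed field of that subgroup.
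\end{proof}

We turn to the period.

\begin{thm}\label{period}
We have $\per(\cA)=r\per(\cP_C^{r(g-1)})$.
\end{thm}
\begin{proof}
Pullback by $\det:\cB_r\to\cP^{r(g-1)}$ multiplies weights by $r$. So the left side divides the right side. For the converse we may assume $r\geq2$. Let $\Lambda$ be a line bundle on $\cB_r$.

We first work over $\kb$. Let $\mathbf{n}\in\ZZ^r$ have sum $0$, and let $L_i$ be line bundles with $\chi(L_i)=n_i$. The torus $\Gm^r$ acts on the fiber of $\Lambda$ at $\bigoplus L_i$ by a character $\lambda(\mathbf{n})\in\ZZ^r$. It depends only on $\mathbf{n}$, because the Picard stacks are connected. The character $\lambda(0)$ extends to $GL_r=\mathrm{Aut}(L^{\oplus r})$. So $\lambda(0)=(\nu,\dots,\nu)$ for some $\nu$, and $\Lambda$ has weight $r\nu$.

Fix a smooth point $o\in C(\kb)$. For a bundle $E'$ of rank $r$ with $\chi(E')=1$, the kernels of the surjections $E'\to\OO_o$ define a morphism $\PP^{r-1}\to\cB_r$. The pullback of $\Lambda$ is $\OO(c)$, and $c$ is independent of $E'$ because the stack of such bundles is connected. Take $E'$ to be a sum of line bundles with Euler characteristics $\mathbf{n}'=(n_1',\dots,n_r')$. Then the family of kernels is $\Gm^r$-equivariant. At the $i$th fixed point of $\PP^{r-1}$, the kernel is a sum of line bundles of type $\mathbf{n}'-\mathbf{e}_i$, and the torus acts on the fiber of $\OO(1)$ by the basis vector $\mathbf{e}_i$. Two linearizations of $\OO(c)$ differ by a character, so
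\[
 \lambda(\mathbf{n}'-\mathbf{e}_i)-\lambda(\mathbf{n}'-\mathbf{e}_j)=c(\mathbf{e}_i-\mathbf{e}_j).
\]
It follows that $\lambda(\mathbf{n})=(\nu,\dots,\nu)-c\,\mathbf{n}$ for all $\mathbf{n}$.

For the line bundle $\det R\Gamma$ the corresponding character is $\mathbf{n}$. So for $\Lambda'=\Lambda\otimes(\det R\Gamma)^c$, which is defined over $k$, it is always $(\nu,\dots,\nu)$. The pullback of $\Lambda'$ under $L\mapsto L\oplus\OO^{r-1}$ is a line bundle of weight $\nu$ on $\cP^{r(g-1)}$.
\end{proof}

\begin{prop}\label{smooth}
Suppose that $C$ is smooth, and let $a=\per(\cP_C^{r(g-1)})$. Then $\per(C)\mid2a$ and $a\mid2\per(C)$. If $d$ is odd, then $a=\per(C)$.
\end{prop}
\begin{proof}
Put $m=r(g-1)$ and $B=\OO_C(r(d-3))$, so that $\deg B=2m$. Let $\Lambda$ be a line bundle of weight $a$ on $\cP^m$, and let $\iota$ be the involution $L\mapsto B\otimes L^{-1}$. Choose $o\in C(k^s)$. Over $k^s$ we can write $\Lambda=\langle\OO(ao),-\rangle\otimes\Lambda_0$, where $\Lambda_0$ comes from $\Pic^m_C$. As $\iota$ acts trivially on the N\'eron--Severi group, $\Lambda_0\otimes\iota^*\Lambda_0^{-1}$ is algebraically trivial. Hence $\Lambda\otimes\iota^*\Lambda^{-1}\cong\langle N,-\rangle$ for a unique class $N\in\Pic(C_{k^s})$, and $\deg N=2a$. By uniqueness $N$ is Galois invariant, so $\per(C)\mid2a$.

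Conversely, let $N$ be an invariant class of degree $\per(C)$. The class of $\langle N,-\rangle$ on $\cP^0_{k^s}$ is invariant. It descends to $k$, because the stack $\cP^0$ has a $k$-point. Its pullback under $L\mapsto L^2\otimes B^{-1}$ has weight $2\per(C)$ on $\cP^m$. Finally, $a$ and $\per(C)$ both divide $d$, which gives the last assertion.
\end{proof}

Theorem \ref{period} and Proposition \ref{smooth} prove part (3) of the Main Theorem.

\begin{thm}\label{necessary}
Write $\per(\cA)=ra$ and $\ind(\cA)=rb$. Then $(a,b)$ satisfies \eqref{pairs}, and $\ind(\cA)$ divides $\per(\cA)^2$.
\end{thm}
\begin{proof}
By Theorems \ref{index} and \ref{period}, $a$ and $b$ are integers and $b\mid d$. Also $a\mid b$, since the period divides the index.

Let $r$ be odd, and let $K$ be the function field of $\Pic^{g-1}_C$. Applying the same theorems in ranks $r$ and $1$, we get $a=\per(\cP^{g-1})$ and $b=\ind(C_K)=\ind(\cP^{g-1})$. Let $\Lambda$ have weight $a$ on $\cP^{g-1}$, and let $\xi\in\Pic_C^{g-1}(K)$ be the generic point, with gerbe $\cG$. The line bundle
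\[
 M\mapsto\Lambda(M\otimes L_\xi)\otimes\Lambda(L_\xi)^{-1}
\]
on $\cP^0_K\times_K\cG$ has weights $(a,0)$, so it descends to $\cP^0_K$. By Theorem \ref{square}, $b$ divides $\lcm(2,a^2)$. Since $a$ and $b$ are the period and index of one Brauer class, they have the same prime factors. Hence $b\mid a^2$.

Let $r$ be even. Then $a=\per(\cP^0)$ and $b=\ind(C)$. By Theorem \ref{indexone} we have $\ind(\cP^0)=\gcd(b,g-1)$, so $a\mid g-1$. By Theorem \ref{square}, $b$ divides $\lcm(2,a^2)$. If $a$ is even or $b$ is odd, then $b$ divides both $a^2$ and $a(g-1)$. Suppose that $a$ is odd and $b$ is even. Then $b/2$ is odd, and it divides $a^2$ and $g-1$. The index $\gcd(b,g-1)$ is odd because the period $a$ is odd. So $g-1$ is odd and $a+g-1$ is even. In every case $b\mid a(a+g-1)$.

We have shown that $b\mid a^2$ for odd $r$, and $b\mid2a^2$ for even $r$. In both cases $rb\mid(ra)^2$.
\end{proof}

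\section{Sharpness}\label{s:sharp}
Fix an algebraically closed field of characteristic not dividing $d$. Let $k_0$ be obtained from it by adjoining $d+1$ indeterminates, and let $f_0$ be the \emph{generic form}, which has these indeterminates as coefficients. Its curve $C_0$ is smooth. The $d$ points $R_1,\dots,R_d$ of $C_0$ with $w=0$ are permuted by the Galois group through the full symmetric group $S_d$. Put $k_1=k_0((t))$, and let $C$ be the curve of $f=tf_0$ over $k_1$.

The next lemma says that, modulo $d$, the only weights for this curve are those of determinants of cohomology and of the Deligne pairing.

\begin{lem}\label{tautological}
Let $m$ and $n$ be integers. Over $k_1$, the following hold.
\begin{enumerate}
\item If a line bundle on $\cP^m_C\times\cP^n_C$ has weights $(\nu,\nu')$, then there are integers $\alpha,\beta,\gamma$ with
\[
 \nu\equiv\alpha(m+1-g)+\beta n,\qquad\nu'\equiv\beta m+\gamma(n+1-g)\pmod d.
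\]
\item If a line bundle on $C\times\cP^n_C$ has degree $\nu$ along $C$ and weight $\nu'$, then $\nu\equiv n\nu'-\gamma n(n+1-g)\pmod d$ for some integer $\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\Gamma$ be the cyclic Galois group of $k_0((t^{1/d}))$ over $k_1$. Over this extension $C$ becomes isomorphic to $C_0$, and the descent datum is given by the faithful action of $\Gamma$ on $C_0$ that scales $w$. Put $\cY=\cP^m_{C_0}\times\cP^n_{C_0}$. Then $\cP^m_C\times\cP^n_C$ is an open substack of the regular stack $[(\cY\times\Spec k_0[[t^{1/d}]])/\Gamma]$. Extend the line bundle to this stack and set $t^{1/d}=0$. We obtain a $\Gamma$-equivariant line bundle $\Lambda$ on $\cY$, defined over $k_0$, with weights $(\nu,\nu')$.

For $\mathbf{a}\in\ZZ^d$, the line bundle $L_{\mathbf{a}}=\OO(\sum a_jR_j)$ is naturally $\Gamma$-linearized. We identify the character group of $\Gamma$ with $\ZZ/d$ so that $\OO(R_j)|_{R_j}$ corresponds to $1$. If $\sum a_j=m$ and $\sum a_j'=n$, let $\omega(\mathbf{a},\mathbf{a}')\in\ZZ/d$ be the character by which $\Gamma$ acts on the fiber of $\Lambda$ at $(L_{\mathbf{a}},L_{\mathbf{a}'})$. The function $\omega$ is $S_d$-invariant, because $\Lambda$ is defined over $k_0$.

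The third differences of $\omega$ vanish. To see this, fix a base point $(L_{\mathbf{a}},L_{\mathbf{a}'})$. For $M_1,M_2,M_3\in\cP^0\times\cP^0$, form the alternating tensor product of the fibers of $\Lambda$ at the eight translates of the base point by partial products of the $M_i$. All weights of the resulting equivariant line bundle are zero, so it descends to $(\Pic^0\times\Pic^0)^3$. By the theorem of the cube its underlying line bundle is trivial. So $\Gamma$ acts by the same character at all fixed points, and at the origin this character is $0$.

Let $A\subset\ZZ^d$ be the lattice of vectors with sum $0$. The second difference of $\omega$ is thus an invariant symmetric bilinear form on $A\oplus A$. Every invariant bilinear form $A\times A\to\ZZ/d$ is a multiple of the standard one. Indeed, it is determined by its values on the pairs $(\mathbf{e}_i-\mathbf{e}_j,\mathbf{e}_i-\mathbf{e}_l)$ with $i,j,l$ distinct, and these pairs form one orbit. Every invariant linear form on $A$ is zero, since it takes the same value on $\mathbf{e}_1-\mathbf{e}_2$, on $\mathbf{e}_2-\mathbf{e}_3$ and on their sum. Therefore
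\[
 \omega(\mathbf{a},\mathbf{a}')=\alpha\sum_j\binom{a_j}2+\beta\sum_ja_ja_j'+\gamma\sum_j\binom{a_j'}2+\text{constant}.
\]

Let $\mathbf{u}=(1-d,1,\dots,1)$. Then $L_{\mathbf{u}}$ is the trivial bundle, linearized by the character $1$. So adding $\mathbf{u}$ to $\mathbf{a}$ increases $\omega$ by $\nu$, and adding it to $\mathbf{a}'$ increases $\omega$ by $\nu'$. On the other hand, adding $\mathbf{u}$ to $\mathbf{a}$ increases $\sum\binom{a_j}2$ by $m+\binom{d+1}2\equiv m+1-g$ and $\sum a_ja_j'$ by $n$, modulo $d$. The computation for $\mathbf{a}'$ is the same. This proves (1).

(2) In the same way we obtain an equivariant line bundle $\mathcal{L}$ on $C_0\times\cP^n_{C_0}$ of degree $\nu$ and weight $\nu'$. The Deligne pairing $\Lambda=\langle L,\mathcal{L}\rangle$ is an equivariant line bundle on $\cP^1_{C_0}\times\cP^n_{C_0}$ with weights $(\nu,\nu')$. It is multiplicative in $L$, so $\omega$ is linear in $\mathbf{a}$ and $\alpha\equiv0$. The computation above gives $\nu\equiv\beta n$ and $\nu'\equiv\beta+\gamma(n+1-g)$. Now eliminate $\beta$.
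\end{proof}

\begin{thm}\label{realize}
If $(a,b)$ satisfies \eqref{pairs}, there is an extension $k$ of $k_1$ over which the form $tf_0$ has $\per(\cA)=ra$ and $\ind(\cA)=rb$.
\end{thm}
\begin{proof}
First note that $b$ divides $a(a+1-g)$. For even $r$ this follows from $b\mid2g-2$. For odd $r$ we have $b\mid a^2$, and $b\mid a(g-1)$ because either $a$ is even or $b$ is odd.

Put $j=b/a$, and choose a nonzero vector bundle $V$ of weight $j$ on $\cP^a_C$. Its projectivization descends to a Severi--Brauer scheme $Z\to\Pic^a_C$. Let $k$ be the function field of $Z$. Let $\cY$ be $C$ or $\cP^m_C$. A line bundle on $\cY_k$ extends to $\cY\times Z$, and the line bundles on $\cY\times Z$ are those on $\cY\times\PP(V)$ that have weight $0$ in the second factor. Every line bundle on $\cY\times\PP(V)$ is a pullback from $\cY\times\cP^a$ twisted by a power of $\OO_{\PP(V)}(1)$, and the latter has weight $j$. So $\cY_k$ has a line bundle of a given degree, or weight, if and only if $\cY\times\cP^a$ has a line bundle with this degree, or first weight, whose weight along $\cP^a$ is divisible by $j$.

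The $j$th power of the universal line bundle on $C\times\cP^a$ has degree $b$ and weight $j$. By Lemma \ref{tautological}(2), a line bundle on $C\times\cP^a$ whose weight is divisible by $j$ has degree divisible by $b$. Hence $\ind(C_k)=b$.

Let $m=0$ for even $r$ and $m=g-1$ for odd $r$. In both cases $a$ divides $m+1-g$ and $d$. So by Lemma \ref{tautological}(1), $a$ divides $\per(\cP^m_k)$. For even $r$, the pairing $\langle L,L'\rangle$ on $\cP^m\times\cP^a$ has weights $(a,0)$. For odd $r$, the line bundle $\det R\Gamma(L\otimes L')$ has weights $(a,a)$, and $j\mid a$. Hence $\per(\cP^m_k)=a$, and $\per(\cA)=ra$ by Theorem \ref{period}.

By construction $\Pic_C^a(k)\neq\emptyset$. If $a\mid g-1$, then $\ind(\cA)=rb$ by Proposition \ref{cover}. Otherwise $d/a$ is odd, and so is $b/a$. By Theorem \ref{index} the index is $rb$ or $rb/2$. It is a multiple of $ra$, so it is $rb$.
\end{proof}

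Theorems \ref{necessary} and \ref{realize} prove part (4) of the Main Theorem.

\begin{cor}\label{generic}
For the generic form $f_0$ over $k_0$, the generic fiber of $\cA$ is a division algebra of degree $rd$. Its period is $rd/2$ if $r$ and $d$ are both even, and $rd$ otherwise.
\end{cor}
\begin{proof}
With respect to divisibility, the largest pair satisfying \eqref{pairs} is $(d/2,d)$ if $r$ and $d$ are both even, and $(d,d)$ otherwise. The coefficients of $tf_0$ are algebraically independent, so the form in Theorem \ref{realize} is obtained from the generic form by a field extension. The period and index after a field extension divide those before it.
\end{proof}

To finish the proof of the Main Theorem, we show that the exceptional case of part (2) occurs. The example comes from real multiplication. Let
\[
 h(u,v)=u^6+2u^5v+u^4v^2-2u^3v^3+2u^2v^4-4uv^5+v^6.
\]

\begin{prop}
Let $k=\mathbb{Q}((t))$ and $f=th$. Then $\ind(C)=6$, and $\ind(\cA)=3r$ for every odd $r$.
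\end{prop}
\begin{proof}
Modulo $3$, the polynomial $h(u,1)$ is the product of $u+1$ and the irreducible quintic $u^5+u^4+u^2+u+1$. It has no rational root, so it is irreducible over $\mathbb{Q}$. Take a point of $C$ over a finite extension of $k$, scaled so that $u$ and $v$ are integral and one of them is a unit. If $h(u,v)$ is a unit, then $6$ divides the ramification index. If not, $6$ divides the residue degree. So $\ind(C)=6$.

The curve $C$ has genus $10$, and it is a triple cover of the genus $2$ curve $C'$ given by $y^2=th$. This is a quadratic twist of the curve $y^2=h$, which is the modular curve $X_0(67)^+$ \cite[\S6]{BB}. The latter has $7$ points over $\mathbb{F}_3$ and $15$ points over $\mathbb{F}_9$. By the Eichler--Shimura relation, its Hecke operator $T_3$ satisfies $T_3^2+3T_3+1=0$. Hence the Jacobian $J'$ of $C'$ has an endomorphism $\phi$, defined over $k$ and fixed by the Rosati involution, with $\phi^2+3\phi+1=0$.

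Let $\Theta\subset\Pic^1_{C'}$ be the image of $C'$. For a theta characteristic $\vartheta$ over $\kb$, consider the endomorphism $\phi_\vartheta(z)=\vartheta+\phi(z-\vartheta)$ of $(\Pic^1_{C'})_{\kb}$, and put
\[
 \Lambda_\vartheta=\phi_\vartheta^*\OO(\Theta)\otimes\langle\vartheta,-\rangle.
\]
This is a line bundle of weight $1$ on $(\cP^1_{C'})_{\kb}$. For $\eta\in J'[2]$ we have $\phi_{\vartheta+\eta}=\phi_\vartheta+(1-\phi)\eta$. Since $\phi$ is self-adjoint,
\[
 \phi_{\vartheta+\eta}^*\OO(\Theta)\cong\phi_\vartheta^*\OO(\Theta)\otimes\langle\phi(1-\phi)\eta,-\rangle.
\]
Now $\phi(1-\phi)=4\phi+1$ is the identity on $J'[2]$. So the class of $\Lambda_\vartheta$ is independent of $\vartheta$, and therefore it is Galois invariant.

The pullback of $\Lambda_\vartheta$ to $C'$ under $z\mapsto\OO(z)$ has degree
\[
 \Theta\cdot\phi_\vartheta^*\Theta+1=\mathrm{Tr}_{\mathbb{Q}(\phi)/\mathbb{Q}}(\phi^2)+1=8,
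\]
and so its Euler characteristic is $7$. By Section \ref{s:bun}, $\Lambda_\vartheta^7$ descends to a line bundle of weight $7$ on $\cP^1_{C'}\cong\cP^9_{C'}$. Its pullback under the norm $\cP^9_C\to\cP^9_{C'}$ has weight $21$. Thus $\cP^9_C$ has odd period, and hence odd index. By Theorem \ref{index} this index is $\ind(C_K)\in\{3,6\}$. So $\ind(C_K)=3$, and $\ind(\cA)=3r$ for every odd $r$.
\end{proof}

\end{document}
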